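# Exact constants and integral tests for the moduli of continuity of operator-scaling Gaussian random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an operator-scaling Gaussian random field with stationary increments, whose scaling exponent has trace $Q$. For the harmonizable fields of Biermé, Meerschaert and Scheffler, the uniform and local moduli of continuity were found by Li, Wang and Xiao up to unspecified constants. We determine both constants, for an arbitrary nondegenerate spectral measure. In the canonical metric the uniform constant is always $\sqrt{2Q}$. If the spectral measure charges no hyperplane through the origin, as is the case for the harmonizable fields, we also characterize the monotone upper functions for the uniform modulus by an integral test and prove a Gumbel limit theorem. An example shows that the test can fail without this condition.

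## 1. Introduction

A random field $X=\{X(t),t\in\mathbb R^N\}$ is operator-scaling with exponent $E$, a real $N\times N$ matrix, if
$$\{X(c^Et),t\in\mathbb R^N\}\overset{d}{=}\{cX(t),t\in\mathbb R^N\}\qquad\text{for all }c>0.\tag{1.1}$$
Biermé, Meerschaert and Scheffler [3] constructed Gaussian fields with stationary increments that satisfy (1.1). Their spectral density is $\psi^{-2-Q}$, where $Q=\operatorname{trace}E$ and $\psi$ is continuous, positive off the origin and homogeneous with respect to the transpose $E'$. Hölder regularity of these fields was studied in [2, 3].

Li, Wang and Xiao [14], extending [15], proved that these fields are strongly locally nondeterministic. They deduced [14, Theorem 4.2] that, with $I=[0,1]^N$ and $\tau_E$ the radial part associated with $E$,
$$\lim_{r\to0}\sup_{\substack{s,t\in I\\0<\tau_E(t-s)\le r}}\frac{|X(t)-X(s)|}{\tau_E(t-s)\sqrt{\log(1+\tau_E(t-s)^{-1})}}=C_{\rm unif}\quad\text{a.s.}\tag{1.2}$$
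for some $C_{\rm unif}\in(0,\infty)$. They also proved a law of the iterated logarithm with an unspecified constant. Lee and Xiao [12] obtained moduli of this type without stationarity of increments. Recently Lee and Zhang [13] replaced local nondeterminism by pairwise correlation bounds. The general uniform modulus theorems of [12, 13] are of first order and bound the constant from above and below.

Finer results are classical in the absence of anisotropy. Chung, Erdős and Sirao [6] characterized the uniform upper functions of Brownian motion by an integral test. This was extended to Lévy's Brownian motion by Sirao [18], and to classes of one-parameter or isotropic Gaussian processes in [10, 19]. Kabluchko [8] proved a Gumbel limit theorem for standardized Brownian increments.

The purpose of this paper is to reach this precision for a general exponent $E$. Write $\sigma(h)^2=\mathrm E X(h)^2$. For the fields of [14] we show that
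$$C_{\rm unif}=\sqrt{2Q}\max_{\tau_E(h)=1}\sigma(h).$$
More precisely, let $\phi$ be positive and nonincreasing. Then almost surely $|X(t)-X(s)|\le\sigma(t-s)\phi(\sigma(t-s))$ for all close enough $s,t\in I$ if and only if
$$\int_{0+}\phi(r)^{2Q-1}e^{-\phi(r)^2/2}\,r^{-Q-1}\,dr<\infty$$
(Theorem 5.1). We also find the limit law of the largest standardized increment (Theorem 5.2). These theorems require only that the spectral measure vanish on proper linear subspaces. No smoothness of $\sigma$ and no rate of decay of correlations is assumed.

Two results need no condition on the spectral measure beyond nondegeneracy. Theorem 4.3 gives the constant in (1.2) by a variational formula over the invariant subspaces of $E'$, and shows that it equals $\sqrt{2Q}$ when $\tau_E$ is replaced by $\sigma$. Theorem 6.1 is an integral test for the local modulus, and identifies the constant in [14, Theorem 5.1].

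Several of our tools are borrowed. The variational formula and the second moment argument behind it are analogues of those of Bolthausen and Kistler [4] for the nonhierarchical random energy model. The nesting of subspaces in Lemma 4.1 is the argument of Harder and Narasimhan [7]. Section 5 follows the scheme of Pickands [16, 17], as applied to increments in [5, 8]. The tail asymptotics used in [5, 8] assume a scalar index of local self-similarity, so we prove the version we need. The main new steps are the decorrelation estimates of Section 3 and the fixed point argument in Lemma 4.1.

The paper is organized as follows. Section 2 collects facts on the spectral measure, and Section 3 studies the correlations of increments. Section 4 determines the uniform modulus. Section 5 proves the integral test and the limit theorem. Section 6 treats the local modulus, and Section 7 gives two examples.

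We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_2$ for the $L^2(\mathrm P)$ norm, $|A|$ for Lebesgue measure, $P_M$ for the orthogonal projection on a subspace $M$, and $\Psi$ for the standard normal tail. The letters $C,c$ denote positive finite constants that may change from line to line.

## 2. Preliminaries

Throughout, the eigenvalues of $E$ have real parts greater than $1$, as in [14]. The field $X$ is real, centered, Gaussian and continuous in mean square. It has stationary increments, satisfies (1.1), and $\sigma(h)>0$ for $h\ne0$.

Fix $a\in(1,2)$ smaller than all these real parts and $\bar a$ larger than all of them. Then
$$cr^{\bar a}\|x\|\le\|r^Ex\|\le Cr^{a}\|x\|,\qquad0<r\le1,\tag{2.1}$$
and likewise for $E'$. Each $x\neq0$ is uniquely $\tau_E(x)^E\vartheta$ with $\vartheta$ in a compact set $S_E$ not containing $0$; see [3, Section 2].

A *gauge* is a continuous function $\tau$, positive off the origin, with $\tau(r^Eh)=r\tau(h)$. Any two gauges are comparable, and both $\tau_E$ and $\sigma$ are gauges. Moreover $\sigma(t-s)$ is a metric, and
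$$|\{\sigma\le r\}|=vr^Q,\qquad v:=|\{\sigma\le1\}|.$$
So a $\sigma$-ball of radius $r$ is covered by $(3r/\varepsilon)^Q$ balls of radius $\varepsilon\le r$. We take continuous versions of all fields. On $(\mathbb R^N)^j$ we let $r^E$ act coordinatewise and use the metric $d(z,z')=(\sum_i\sigma(z_i-z_i')^2)^{1/2}$.

We use three standard facts about continuous centered Gaussian fields $G$.

**(G1)** (Dudley's bound and Borell's inequality [1, Theorems 1.3.3 and 2.1.1].) If $K\subset(\mathbb R^N)^j$ has $d$-diameter at most $\delta$ and $\|G(z)-G(z')\|_2\le C_0d(z,z')$ on $K$, then
$$\mathrm P\Big(\sup_{z,z'\in K}|G(z)-G(z')|>\delta y\Big)\le Ce^{-cy^2},\qquad y>0,$$
with $C,c$ depending only on $C_0,j,Q$.

**(G2)** (Gaussian concentration.) If $G$ is a.s. bounded with variances at most $s^2$, then $\sup G$ differs from its median by $y$ or more with probability at most $2e^{-y^2/(2s^2)}$.

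**(G3)** (Normal comparison.) Let $(Y_i)$ be a finite Gaussian vector with standard marginals and correlations $\rho_{ij}$, and let $u_i\ge0$. Partition the indices into blocks, and let $B_k$ be the event that $Y_i>u_i$ for some $i$ in block $k$. Then
$$\Big|\mathrm P\Big(\bigcap_kB_k^c\Big)-\prod_k\mathrm P(B_k^c)\Big|\le\sum|\rho_{ij}|\exp\Big(-\frac{u_i^2+u_j^2}{2(1+\rho_{ij}^+)}\Big),$$
where the sum is over pairs in different blocks. Indeed, the proof of [11, Theorem 4.2.1] bounds the left side by $\sum|\int_0^{\rho_{ij}}\varphi_w(u_i,u_j)\,dw|$. Here $\varphi_w$ is the bivariate normal density with correlation $w$, and $\varphi_w(u_i,u_j)\le(2\pi)^{-1}(1-w^2)^{-1/2}e^{-(u_i^2+u_j^2)/(2(1+w^+))}$.

By (G1), a covering and the Borel–Cantelli lemma, there is a constant $C_1$ such that almost surely, for all small $r$,
$$\sup\{|X(t)-X(s)|:s,t\in[-1,2]^N,\ \sigma(t-s)\le r\}\le C_1r\sqrt{\log(1/r)}.\tag{2.2}$$

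By the spectral theorem for fields with stationary increments [20], $\sigma^2$ is uniquely the sum of a nonnegative quadratic form and $\int|e^{i\langle h,\xi\rangle}-1|^2F(d\xi)$. Here $F$ is a symmetric measure on $\mathbb R^N\setminus\{0\}$, and $F^*(d\xi):=(1\wedge\|\xi\|^2)F(d\xi)$ is finite. By uniqueness each summand scales as $\sigma^2$ does. So the quadratic form vanishes by (2.1), and
$$\int\Phi(c^{E'}\xi)\,F(d\xi)=c^2\int\Phi\,dF,\qquad c>0.\tag{2.3}$$
Equivalently, for a finite measure $\nu$ on $S_{E'}$,
$$\int\Phi\,dF=\int_{S_{E'}}\int_0^\infty\Phi(r^{E'}\vartheta)\,r^{-3}\,dr\,\nu(d\vartheta).\tag{2.4}$$

The following condition is assumed only where stated.

**(H)** $F(V)=0$ for every proper linear subspace $V$ of $\mathbb R^N$.

It holds whenever $F$ has a density, and hence for all fields considered in [14].

Let $\mathcal L$ be the set of $E'$-invariant subspaces, and put $q(M)=\operatorname{trace}(E'|_M)$ for $M\in\mathcal L$. The function $q$ takes finitely many values, is strictly increasing under inclusion, and exceeds $1$ on nonzero subspaces. Also $q(M+M')+q(M\cap M')=q(M)+q(M')$.

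**Lemma 2.1.** *There are a countable set $\mathcal L_F\subset\mathcal L$ and a decomposition $F=\sum_{L\in\mathcal L_F}F_L$ such that each $F_L$ is nonzero, symmetric, satisfies (2.3), is carried by $L$, and vanishes on every proper linear subspace of $L$.*

*Proof.* Put $\Omega_0=\{0\}$. Suppose that $\Omega_{j-1}$ is a countable union of members of $\mathcal L$, and that $F(M\setminus\Omega_{j-1})=0$ for all $M\in\mathcal L$ with $\dim M<j$. The sets $L\setminus\Omega_{j-1}$, with $L\in\mathcal L$ of dimension $j$, have pairwise $F$-null intersections. Since $F^*$ is finite, only countably many have positive measure. Put these $L$ in $\mathcal L_F$, let $F_L$ be the restriction of $F$ to $L\setminus\Omega_{j-1}$, and add them to $\Omega_{j-1}$ to form $\Omega_j$. After $N$ steps, $F=\sum F_L$, and each $F_L$ vanishes on the proper invariant subspaces of $L$.

For an arbitrary subspace $V$, put $V_0=\bigcap_{r>0}r^{E'}V\in\mathcal L$. If $\vartheta\notin V_0$, then $\{r:r^{E'}\vartheta\in V\}$ is discrete, by analyticity. Thus $F(V\setminus V_0)=0$ by (2.4), which finishes the proof. ∎

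In law, $X$ is the sum of independent fields $X_L$ with spectral measures $F_L$. We have $X_L(t)=X_L(P_Lt)$. With $\sigma_L(h)=\|X_L(h)\|_2$, we have $\sigma^2=\sum\sigma_L^2$. Condition (H) means that $\mathcal L_F=\{\mathbb R^N\}$.

**Lemma 2.2.** *Fix $M\in\mathcal L$, a cube $J$ and $K>0$. For $R\ge1$:*

*(i) $P_M(R^EJ)$ is covered by $CR^{q(M)}$ Euclidean unit balls of $M$;*

*(ii) for each $t\in R^EJ$, at most $CR^{Q-q(M)}$ points $s\in\mathbb Z^N\cap R^EJ$ satisfy $\|P_M(s-t)\|\le K$.*

*Proof.* Since $M^\perp$ is $E$-invariant, $P_MR^E=R^{E_M}P_M$, where $E_M=P_ME|_M$ has trace $q(M)$. For (i), take a maximal $1$-separated subset. The balls of radius $1/2$ around its points are disjoint, and $R^{-E_M}$ maps their union into a fixed bounded set. For (ii), $R^{-E}$ maps the disjoint cubes $s-t+[0,1)^N$ into $\{y:\|y\|\le C,\ \|R^{E_M}P_My\|\le C\}$. This set has volume at most $CR^{-q(M)}$. Comparing volumes gives both claims. ∎

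**Lemma 2.3.** *Every Euclidean ball $B$ of radius $\delta\le1$ satisfies $F^*(B)\le C\delta^c$.*

*Proof.* We may assume that $\delta$ is small. By (2.1) and (2.4), $\int\|\xi\|^{-\beta}dF^*<\infty$ for $\beta>0$ with $a(2-\beta)>2$. This settles the case where $B$ meets $\{\|\xi\|\le\sqrt\delta\}$.

Suppose it does not. Since $E'$ is invertible, there is $w_0>0$ with $\|e^{wE'}\xi-\xi\|\ge cw\|\xi\|$ for $0\le w\le w_0$. Hence $e^{wE'}B\cap B=\emptyset$ for $C\sqrt\delta\le w\le w_0$. So at least $c\delta^{-1/2}$ of the sets $e^{wE'}B$, $0\le w\le w_0$, are pairwise disjoint. By (2.3), each has $F^*$-measure at least $cF^*(B)$. Therefore $F^*(B)\le C\sqrt\delta$. ∎

## 3. Decorrelation of increments of operator-scaling Gaussian fields

Let $\mathcal P=\{(s,t)\in(\mathbb R^N)^2:s\ne t\}$. For $p=(s,t)$ and $p'$ in $\mathcal P$, put
$$\sigma(p)=\sigma(t-s),\qquad Z(p)=\frac{X(t)-X(s)}{\sigma(p)},\qquad\rho(p,p')=\mathrm E[Z(p)Z(p')].$$
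Write $\bar x=(x,x)$. The law of $Z$ is invariant under the maps $p\mapsto r^E(p+\bar x)$.

**Lemma 3.1.** *For all $p,p'\in\mathcal P$, $\ |\rho(p,p')|\le C(\sigma(p')/\sigma(p))^{a-1}$.*

*Proof.* We may assume $\sigma(p)=1$ and $\sigma(p')=\delta\le1$. By (2.1), $|e^{i\langle h,r^{E'}\vartheta\rangle}-1|\le C\min\{1,(r\sigma(h))^a\}$ for $\vartheta\in S_{E'}$. Since $1<a<2$, (2.4) gives
$$\delta|\rho(p,p')|\le C\int_0^\infty\min\{1,r^a\}(\delta r)^ar^{-3}\,dr\le C\delta^a.\qquad∎$$

**Lemma 3.2.** *For $L\in\mathcal L_F$, the covariance $\mathrm E[(X_L(x+h)-X_L(x))X_L(h')]$ tends to $0$ as $\|P_Lx\|\to\infty$, uniformly for $h,h'$ in bounded sets.*

*Proof.* We may take $x\in L$. The covariance is $f(x)=\int e^{i\langle x,\xi\rangle}g(\xi)F_L(d\xi)$, where $g(\xi)=(e^{i\langle h,\xi\rangle}-1)(e^{-i\langle h',\xi\rangle}-1)$ satisfies $|g(\xi)|\le C(1\wedge\|\xi\|^2)$. By (2.3), for every $w$,
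$$f(x)=e^{-2w}\int e^{i\langle x,e^{wE'}\xi\rangle}g(e^{wE'}\xi)\,F_L(d\xi).$$
For $0\le w\le\delta:=\|x\|^{-2/3}$, the phase is $\langle x,\xi\rangle+w\langle x,E'\xi\rangle+O(\|x\|^{-1/3}\|\xi\|)$. By dominated convergence, uniformly in $w,h,h'$,
$$f(x)=\int e^{i\langle x,\xi\rangle+iw\langle x,E'\xi\rangle}g(\xi)\,F_L(d\xi)+o(1).$$
Averaging over $w\in[0,\delta]$ gives
$$|f(x)|\le C\int\min\Big\{1,\frac1{\delta|\langle x,E'\xi\rangle|}\Big\}(1\wedge\|\xi\|^2)\,F_L(d\xi)+o(1).$$
It suffices to consider sequences with $x/\|x\|\to\vartheta\in L$. Then $\delta|\langle x,E'\xi\rangle|\to\infty$ off $\{\xi\in L:\langle\vartheta,E'\xi\rangle=0\}$. This is a proper subspace of $L$, because $E'L=L$, so it is $F_L$-null. Dominated convergence finishes the proof. ∎

**Lemma 3.3.** *Assume (H).*

*(i) For each $\varepsilon>0$ there is $K$ such that $|\rho(p,p')|>\varepsilon$ implies $K^{-1}\le\sigma(p')/\sigma(p)\le K$ and $d(p,p')\le K\sigma(p)$.*

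*(ii) If $p\ne p'$, then $\rho(p,p')<1$.*

*(iii) $2(1-\rho(p,p'))\sim d(p,p')^2/\sigma(p)^2$, uniformly as $d(p,p')/\sigma(p)\to0$.*

*Consequently, on each compact subset of $\mathcal P$,*
$$c\,d(p,p')^2\le1-\rho(p,p')\le C\,d(p,p')^2.\tag{3.1}$$

*Proof.* Part (i) follows from Lemmas 3.1 and 3.2 and invariance.

(ii) Suppose $Z(p)=Z(p')$ with $p\neq p'$. Then $\sum_jc_je^{i\langle t_j,\xi\rangle}=0$ $F$-a.e., for some distinct points $t_j$ and coefficients $c_j$ not all zero. By (2.3) the same holds with $R^Et_j$ in place of $t_j$. Fix $h\ne0$, integrate the squared modulus against $|e^{i\langle h,\xi\rangle}-1|^2F(d\xi)$, and let $R\to\infty$. The cross terms tend to $0$ by Lemma 3.2. Hence $\sigma(h)^2\sum c_j^2=0$, a contradiction.

(iii) Let $p=(s,t)$ and $p'=(s',t')$, with $\sigma(p)=1$ and $d=d(p,p')\to0$. Put $\Delta=[X(t')-X(t)]-[X(s')-X(s)]$. Then
$$\|\Delta\|_2^2=(\sigma(p)-\sigma(p'))^2+2\sigma(p)\sigma(p')(1-\rho(p,p')).\tag{3.2}$$
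The pairs $(s,s')$ and $(t,t')$ have size at most $d$ and are at distance at least $1$. So (i) gives $\|\Delta\|_2^2\sim d^2$. By Lemma 3.1,
$$\sigma(p')^2-1=2\mathrm E[Z(p)\Delta]+\|\Delta\|_2^2=O(d^a).\tag{3.3}$$
Thus the first term on the right of (3.2) is $o(d^2)$, which proves (iii). ∎

Lemma 3.2 gives no rate. On average, however, the decay is always polynomial.

**Lemma 3.4.** *There is $\gamma>0$ such that, for $1\le\sigma(p)\le b$, $p'\in\mathcal P$ and $0<r\le1$,*
$$\sum_{k\in\mathbb Z^N\cap r^{-E}I}|\rho(p+\bar k,p')|\le C_b\,r^{\gamma-Q}.$$

*Proof.* Put $g_p(\xi)=(e^{i\langle t,\xi\rangle}-e^{i\langle s,\xi\rangle})/\sigma(p)$ and
$$f(x)=\rho(p+\bar x,p')=\int e^{i\langle x,\xi\rangle}g_p\overline{g_{p'}}\,dF.$$
By the Cauchy–Schwarz inequality, the measure $\zeta=|g_pg_{p'}|F$ has mass at most $1$, and $\zeta(B)\le C_bF^*(B)^{1/2}$. For $T\ge1$ and any $x_0$,
$$\int f(x)^2e^{-\|x-x_0\|^2/(2T^2)}dx\le CT^N\iint e^{-T^2\|\xi-\xi'\|^2/2}\zeta(d\xi)\zeta(d\xi')\le CT^{N-c}.$$
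In the last step we split at $\|\xi-\xi'\|=T^{-1/2}$ and used Lemma 2.3.

Since $|f(x)-f(k)|\le2\sigma(x-k)$, we have $|f|\ge|f(k)|/2$ on the $\sigma$-ball of radius $|f(k)|/4$ about $k$. Hence $|f(k)|^{Q+2}\le C\int_{\sigma(x-k)\le1}f(x)^2dx$. Sum over the lattice points of a cube of side $T$ and apply Hölder's inequality. This gives $\sum|f(k)|\le CT^{N-\gamma}$ on that cube, with $\gamma=c/(Q+2)$.

Now tile $\mathbb R^N$ by cubes of side $T=1/r$. By (2.1), $r^E$ maps the tiles meeting $r^{-E}I$ into a fixed bounded set. So there are at most $Cr^{-Q}T^{-N}$ such tiles, and the lemma follows. ∎

## 4. Uniform modulus of continuity

Condition (H) is not assumed in this section. Let $\mathcal K$ be the set of nonnegative families $\alpha=(\alpha_L)_{L\in\mathcal L_F}$ such that
$$\sum_{L\subset M}\alpha_L^2\le q(M)\qquad\text{for every }M\in\mathcal L,$$
and define
$$\kappa(h)=\sup_{\alpha\in\mathcal K}\sum_{L\in\mathcal L_F}\alpha_L\sigma_L(h).$$
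Then $\kappa(r^Eh)=r\kappa(h)$. The choice $\alpha_L=\sigma_L(h)/\sigma(h)$ and the Cauchy–Schwarz inequality give
$$\sigma\le\kappa\le\sqrt Q\,\sigma,\qquad|\kappa(h)-\kappa(h')|\le\sqrt Q\,\sigma(h-h').\tag{4.1}$$
Under (H) we have $\kappa=\sqrt Q\,\sigma$. In general, equality still holds in some direction.

**Lemma 4.1.** *There is $h\ne0$ with $\kappa(h)=\sqrt Q\,\sigma(h)$.*

*Proof.* Put $\mu_h(M)=\sum_{L\subset M}\sigma_L(h)^2$. It suffices to find $h$ in the Euclidean unit sphere $\mathbb S$ with
$$\mu_h(M)\le\sigma(h)^2q(M)/Q\qquad\text{for all }M\in\mathcal L,\tag{4.2}$$
since then $\alpha_L=\sqrt Q\,\sigma_L(h)/\sigma(h)$ belongs to $\mathcal K$. Suppose there is no such $h$. In particular $N\ge2$.

For $\lambda>0$ put $f_{h,\lambda}=\mu_h-\lambda q$. From the definitions,
$$f_{h,\lambda}(M\cap M')+f_{h,\lambda}(M+M')\ge f_{h,\lambda}(M)+f_{h,\lambda}(M').\tag{4.3}$$
For $M\in\mathcal L$ other than $\{0\}$ and $\mathbb R^N$, let
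$$U_M=\Big\{h\in\mathbb S:\ f_{h,\lambda}(M)>\sup_{M'\ne M}f_{h,\lambda}(M')\text{ for some }\lambda>0\Big\}.$$
These sets are open, because $\mu_h(M')$ is continuous in $h$ uniformly in $M'$. They have three further properties.

(a) *$U_M$ does not meet $M^\perp$.* If $h\perp M$, then $\mu_h(M)=0$, so $f_{h,\lambda}(M)<0=f_{h,\lambda}(\{0\})$.

(b) *If $h\in U_M\cap U_{M'}$, then $M$ and $M'$ are nested.* Let the corresponding parameters be $\lambda\ge\lambda'$. By (4.3) for $\lambda'$, and since $q(M\cap M')\le q(M)$,
$$f_{h,\lambda}(M\cap M')+f_{h,\lambda'}(M+M')\ge f_{h,\lambda}(M)+f_{h,\lambda'}(M').$$
So $M\cap M'$ also maximizes $f_{h,\lambda}$, and therefore equals $M$.

(c) *The sets $U_M$ cover $\mathbb S$.* Fix $h$. At $\lambda_0=\sigma(h)^2/Q$, the function $f_{h,\lambda_0}$ vanishes at $\{0\}$ and $\mathbb R^N$, and is positive somewhere because (4.2) fails. For each of the finitely many values $y$ of $q$, the quantity $\sup_{q(M)=y}f_{h,\lambda}(M)$ is affine in $\lambda$ with slope $-y$. Hence, for some $\lambda$ near $\lambda_0$, one of these quantities, with $y\ne0,Q$, exceeds all the others by some $3\eta>0$.

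Suppose that $f_{h,\lambda}(M)$ and $f_{h,\lambda}(M')$ are both within $\eta$ of $\sup f_{h,\lambda}$. By (4.3), $f_{h,\lambda}(M\cap M')$ is within $2\eta$ of it. Thus $q(M)=q(M')=q(M\cap M')=y$, and $M=M'$. So exactly one subspace $M$ comes within $\eta$ of the supremum, and $h\in U_M$.

Take a finite subcover $\{U_M\}_{M\in\mathcal M}$ and a subordinate continuous partition of unity $\{\chi_M\}$. For each $M\in\mathcal M$, choose a nonzero $e_M\in M^\perp$ lying in no $(M')^\perp$ with $M'\in\mathcal M$ and $M'\supsetneq M$. This is possible because $M^\perp$ is not a finite union of proper subspaces. Put $V(h)=\sum_M\chi_M(h)e_M$.

By (b), the subspaces with $\chi_M(h)>0$ form a chain $M_1\subsetneq\dots\subsetneq M_k$. So $V(h)\in M_1^\perp$. Also $V(h)\ne0$: if $k\ge2$, every term but the first lies in $M_2^\perp$, and the first does not.

Thus $V/\|V\|$ is a continuous self-map of $\mathbb S$. Its image lies in finitely many proper subspaces, so it is not onto and has degree $0$. A map without fixed points is homotopic to the antipodal map and has degree $\pm1$. So there is a fixed point $h$. It lies in $U_{M_1}\cap M_1^\perp$, contradicting (a). ∎

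**Lemma 4.2.** *Fix $h\ne0$ and a cube $J$, and let $S_R=\sup_{t\in R^EJ}|X(t+h)-X(t)|$. For each $\varepsilon>0$ there is $c>0$ such that, for large $R$,*
$$\mathrm P\big(|S_R/\sqrt{2\log R}-\kappa(h)|>\varepsilon\big)\le R^{-c}.$$

*Proof.* By (G2), it suffices to show that the median of $S_R$ is asymptotic to $\kappa(h)\sqrt{2\log R}$. For a finite set $\mathcal G\subset\{L:\sigma_L(h)>0\}$, write
$$X(t+h)-X(t)=\sum_{L\in\mathcal G}\sigma_L(h)Y_L(t)+Y^*(t),\qquad Y_L(t)=\frac{X_L(t+h)-X_L(t)}{\sigma_L(h)}.$$
The fields $Y_L$ and $Y^*$ are independent and stationary.

*Upper bound.* Choose $\mathcal G$ with $\operatorname{Var}Y^*\le\varepsilon^2$. Let $M\neq\{0\}$ be a sum of members of $\mathcal G$. The Euclidean norm of $(Y_L(t))_{L\in\mathcal G,L\subset M}$ depends only on $P_Mt$, and it is a supremum of standard Gaussian variables. Apply (G2) on each ball given by Lemma 2.2(i). With probability tending to $1$,
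$$\sum_{L\in\mathcal G,\,L\subset M}Y_L(t)^2\le2(1+\varepsilon)^2q(M)\log R\qquad\text{for all }t\in R^EJ,$$
simultaneously for these finitely many $M$. The inequality then holds for every $M\in\mathcal L$, since $M$ may be replaced by the sum of the members of $\mathcal G$ that it contains.

So the family $|Y_L(t)|/((1+\varepsilon)\sqrt{2\log R})$, extended by $0$, belongs to $\mathcal K$. In the same way, $\sup_{R^EJ}|Y^*|\le\varepsilon\sqrt{4Q\log R}$ with probability tending to $1$. On these events,
$$S_R\le\big((1+\varepsilon)\kappa(h)+\varepsilon\sqrt{2Q}\big)\sqrt{2\log R}.$$

*Lower bound.* Let $\alpha\in\mathcal K$ have finite support $\mathcal G$, on which $\sigma_L(h)>0$. Such families suffice in the definition of $\kappa(h)$. Put $|\alpha|^2=\sum\alpha_L^2\le Q$. The set $\Lambda=\mathbb Z^N\cap R^EJ$ has about $|J|R^Q$ points. For $t\in\Lambda$ let
$$A_t=\{Y_L(t)\ge\alpha_L\sqrt{2\log R}\text{ for all }L\in\mathcal G\}.$$
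Then $\mathrm P(A_t)=R^{-|\alpha|^2+o(1)}$.

By Lemma 3.2 there is $K$ such that $\mathrm E[Y_L(s)Y_L(t)]\le\varepsilon$ whenever $L\in\mathcal G$ and $\|P_L(s-t)\|>K$. For such $L$, considering $Y_L(s)+Y_L(t)$ shows that both variables exceed their level with probability at most $R^{-2(1-\varepsilon)\alpha_L^2}$. For the remaining $L$ we use the bound $R^{-\alpha_L^2}$. Let $M$ be the sum of these remaining subspaces. Since $\alpha\in\mathcal K$,
$$\mathrm P(A_s\cap A_t)\le R^{-2|\alpha|^2+2\varepsilon Q+q(M)}.$$
Moreover $\|P_M(s-t)\|\le CK$, by equivalence of norms on $M$. By Lemma 2.2(ii), for given $t$ and $M$ there are at most $CR^{Q-q(M)}$ such points $s$. Hence
$$\sum_{s,t\in\Lambda}\mathrm P(A_s\cap A_t)\le CR^{2Q-2|\alpha|^2+2\varepsilon Q}.$$
As $\varepsilon$ is arbitrary, the second moment inequality gives $\mathrm P(\bigcup_tA_t)\ge R^{-o(1)}$.

At the first $t$, in a fixed ordering, for which $A_t$ occurs, $Y^*(t)\ge0$ with conditional probability at least $1/2$. Thus
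$$\mathrm P\Big(S_R\ge\sum_L\alpha_L\sigma_L(h)\sqrt{2\log R}\Big)\ge R^{-o(1)}.$$
By (G2), the median is at least $(\sum_L\alpha_L\sigma_L(h)-o(1))\sqrt{2\log R}$. Taking the supremum over $\alpha$ completes the proof. ∎

**Theorem 4.3.** *Almost surely,*
$$\lim_{h\to0}\ \sup_{t,\,t+h\in I}\frac{|X(t+h)-X(t)|}{\kappa(h)\sqrt{2\log(1/\sigma(h))}}=1.\tag{4.4}$$
*Consequently, for every gauge $\tau$,*
$$\lim_{r\to0}\sup_{\substack{s,t\in I\\0<\tau(t-s)\le r}}\frac{|X(t)-X(s)|}{\tau(t-s)\sqrt{\log(1+\tau(t-s)^{-1})}}=\sqrt2\max_{\tau(h)=1}\kappa(h)\quad\text{a.s.}\tag{4.5}$$
*For $\tau=\sigma$ this constant is $\sqrt{2Q}$. Under (H) it equals $\sqrt{2Q}\max_{\tau(h)=1}\sigma(h)$ for every gauge.*

*Proof.* For small $h$, the supremum in (4.4) lies between the suprema over $t\in[1/4,3/4]^N$ and over $t\in I$. So it suffices to prove (4.4) with $t$ ranging over either of these cubes.

Fix $\eta\in(0,1)$ and a finite $\eta$-net $\Theta$ of $\{1\le\sigma\le2\}$, and put $r_n=2^{-n}$. By (1.1), Lemma 4.2 and the Borel–Cantelli lemma, the limit holds almost surely along $h=r_n^Eh_0$ for each $h_0\in\Theta$. Any $h$ with $r_n\le\sigma(h)\le2r_n$ is within $\sigma$-distance $\eta r_n$ of such a point. By (2.2) and (4.1), passing to that point changes the ratio by at most $C\eta+o(1)$. Letting $\eta\to0$ proves (4.4).

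Since $\kappa/\tau$ is invariant under $r^E$ and $\log(1+1/\tau)\sim\log(1/\sigma)$, (4.5) follows. The value for $\tau=\sigma$ is given by Lemma 4.1 and (4.1). ∎

## 5. Upper functions and the limit law of the largest increment

We assume (H) throughout this section. For compact $J\subset\mathbb R^N$, put
$$\mathcal H(J)=\mathrm E\sup_{t\in J}e^{X(t)-\sigma(t)^2/2}.$$
This set function is finite, monotone and subadditive. It is also translation invariant (cf. [9]). Indeed, under the measure $e^{X(x)-\sigma(x)^2/2}d\mathrm P$, the field $X(x+t)-X(x)-(\sigma(x+t)^2-\sigma(x)^2)/2$ has mean $-\sigma(t)^2/2$ and the covariance of $X$.

Let $\mathcal H=\inf_J\mathcal H(J)/|J|$, the infimum being over nondegenerate parallelepipeds. Covering $TJ$ by translates of any other parallelepiped shows that
$$\mathcal H=\lim_{T\to\infty}\mathcal H(TJ)/|TJ|\tag{5.1}$$
for each such $J$. This is the Pickands constant of $X$. It is positive by Lemma 5.4 below.

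**Theorem 5.1.** *Assume (H), and let $\phi$ be positive and nonincreasing on an interval $(0,r_0)$. Consider the event that, for some $\delta>0$,*
$$|X(t)-X(s)|\le\sigma(t-s)\,\phi(\sigma(t-s))\quad\text{for all }s,t\in I\text{ with }0<\sigma(t-s)\le\delta.$$
*It has probability $1$ or $0$ according as*
$$\int_{0+}\phi(r)^{2Q-1}e^{-\phi(r)^2/2}\,r^{-Q-1}\,dr\tag{5.2}$$
*converges or diverges. In particular,*
$$\lim_{r\to0}\ \sup_{p\in I^2,\ 0<\sigma(p)\le r}\frac{Z(p)^2-2Q\log(1/\sigma(p))}{\log\log(1/\sigma(p))}=2Q+1\quad\text{a.s.}\tag{5.3}$$

**Theorem 5.2.** *Assume (H). Let $Z_r^*=\sup\{|Z(p)|:p\in I^2,\ \sigma(p)\ge r\}$ and $\ell_r=2Q\log(1/r)$. For every $x\in\mathbb R$,*
$$\lim_{r\to0}\mathrm P\big((Z_r^*)^2\le\ell_r+(2Q-1)\log\ell_r+2x\big)=\exp\Big(-\frac{v\mathcal H^2}{\sqrt{2\pi}}\,e^{-x}\Big).$$

Since $Z(t,s)=-Z(s,t)$, the absolute values may be dropped in both statements. The proofs use three lemmas, the first of which is a form of Pickands' lemma.

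**Lemma 5.3.** *Let $K\subset(\mathbb R^N)^j$ be compact and $z_0\in K$. For $u\ge1$, let $G_u$ be a centered Gaussian field on $K$ with variances at most $1$ and $u\|G_u(z)-G_u(z')\|_2\le C_0d(z,z')$.*

*(i) $\mathrm P(\sup_KG_u>u)\le C\Psi(u)$, where $C$ depends only on $C_0,j,Q$ and a bound for the diameter of $K$.*

*(ii) Suppose that the variances equal $1$ and $u\|G_u(z)-G_u(z')\|_2\to\|W(z)-W(z')\|_2$ as $u\to\infty$, where $W$ is centered Gaussian with $W(z_0)=0$. Then*
$$\mathrm P\Big(\sup_KG_u>u\Big)\Big/\Psi(u)\to\mathrm E\sup_Ke^{W-\operatorname{Var}W/2}.$$

*Proof.* We may take $u$ large. Assume first that the variances equal $1$. Put $\varrho(z)=\mathrm E[G_u(z)G_u(z_0)]$ and $V_u=u(G_u-\varrho\,G_u(z_0))$. The functions $u^2(1-\varrho)$ are uniformly bounded and equicontinuous, so $\varrho\ge1/2$. The field $V_u$ is independent of $G_u(z_0)$, vanishes at $z_0$, and satisfies $\|V_u(z)-V_u(z')\|_2\le C_0d(z,z')$. Conditioning on $V_u$ gives
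$$\mathrm P\Big(\sup_KG_u>u\Big)=\mathrm E\,\Psi(u-S_u/u),\qquad S_u=\sup_K\frac{V_u-u^2(1-\varrho)}{\varrho}\ge0.$$
By (G1), the variables $S_u$ have uniformly sub-Gaussian tails. For $y\ge0$,
$$\frac{\Psi(u-y/u)}{\Psi(u)}=1+\frac{e^{-u^2/2}}{\sqrt{2\pi}\,u\Psi(u)}\int_0^ye^{w-w^2/(2u^2)}dw.$$
This is at most $Ce^y$, which gives (i), and it tends to $e^y$ locally uniformly.

In case (ii), the covariance of $V_u$ converges to that of $W$, and the fields $V_u$ are tight in $C(K)$ by Dudley's bound. Hence $S_u$ converges in law to $\sup_K(W-\operatorname{Var}W/2)$. Uniform integrability gives (ii).

It remains to prove (i) for general variances. If $\|G_u(z_0)\|_2\le1/2$, all variances are at most $1/2$, and (G1) and (G2) give the bound $2e^{-(u-C)^2}\le C\Psi(u)$. Otherwise $\|G_u(z)\|_2\ge1/4$ on $K$, and we apply the first case to $G_u(z)/\|G_u(z)\|_2$. ∎

For compact $A\subset\mathcal P$, put $m(A)=\int_A\sigma(p)^{-2Q}dp$. Let $\Gamma_u(A)$ be a maximal $u^{-4}$-separated subset of $(A,d)$. It has $O(u^{8Q})$ points.

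**Lemma 5.4.** *We have $\mathcal H>0$. If $A\subset\mathcal P$ is compact, $|A|>0$ and $|\partial A|=0$, then as $u\to\infty$,*
$$\mathrm P\Big(\max_{\Gamma_u(A)}Z>u\Big)\sim\mathrm P\Big(\sup_AZ>u\Big)\sim\mathcal H^2m(A)\,u^{2Q}\Psi(u).$$

*Proof.* Fix integers $T\ge1$ and $0\le T'\le T$. Tile $\mathbb R^{2N}$ by the cells $u^{-E}(Tk+[0,T]^{2N})$, $k\in\mathbb Z^{2N}$, each of volume $T^{2N}u^{-2Q}$. Let $D_k$ be the event that $Z>u$ somewhere on $u^{-E}(Tk+[0,T']^{2N})$.

If $p_u\to p\in\mathcal P$, then by Lemma 3.3(iii), Lemma 5.3(ii) applies to $G_u(z)=Z(p_u+u^{-E}z)$. The limit field is $W(x,y)=(X'(x)+X''(y))/\sigma(p)$, with $X',X''$ independent copies of $X$. Bounded convergence and (1.1) give
$$\frac{\sum_k\mathrm P(D_k)}{u^{2Q}\Psi(u)}\to T^{-2N}\int_A\mathcal H\big(\sigma(p)^{-E}[0,T']^N\big)^2dp,\tag{5.4}$$
whether we sum over the cells contained in $A$ or over those meeting $A$. If $T\to\infty$ with $T'/T\to1$, the right side tends to $\mathcal H^2m(A)$ by (5.1); subadditivity supplies the domination. Taking $T'=T$ proves the upper bound.

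For the lower bound, consider two unit cells $u^{-E}(k+[0,1]^{2N})$ and $u^{-E}(k'+[0,1]^{2N})$ in $A$, and let $n=d(k,k')$. We claim that
$$\mathrm P(Z\text{ exceeds }u\text{ on both unit cells})\le Ce^{-cn^2}\Psi(u).\tag{5.5}$$
For bounded $n$ this follows from Lemma 5.3(i). For large $n$, (3.1) shows that $(Z(p)+Z(p'))/2$ has variance at most $\varsigma^2:=1-cn^2/u^2$ on the product of the cells. Since $n\le Cu$, we can take $c$ so small that $\varsigma^2\ge1/2$. Apply Lemma 5.3(i) to this field divided by $\varsigma$, at level $u/\varsigma$. Then use
$$\Psi(u')\le\Psi(u)e^{-(u'^2-u^2)/2},\qquad u'\ge u.\tag{5.6}$$
This proves (5.5).

Put $\epsilon(n)=\sum_{\|k\|\ge n}e^{-cd(0,k)^2}$, which tends to $0$ by (2.1). For $T'<T$, covering by unit cells gives
$$\sum_{k\ne k'}\mathrm P(D_k\cap D_{k'})\le C\Big(\frac{T'+1}T\Big)^{2N}\epsilon(T-T')\,u^{2Q}\Psi(u),$$
the sum being over cells in $A$. Combine this with (5.4) and Bonferroni's inequality. The choice $T'=T-\lceil\sqrt T\rceil$, with $T\to\infty$, gives the matching lower bound. The choice $T'=0$ gives $\mathcal H^2m(A)\ge T^{-2N}(|A|-C\epsilon(T))$, which is positive for large $T$.

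Finally, (G1) and (3.1) give
$$\mathrm P\Big(\sup_AZ>\max_{\Gamma_u(A)}Z+u^{-2}\Big)\le Cu^{8Q}e^{-cu^4}.$$
Since $\Psi(u+u^{-2})\sim\Psi(u)$, the assertion about $\Gamma_u(A)$ follows. ∎

For $0<\theta\le1<b$, put
$$A=A(\theta,b)=\{(s,t):s\in[0,\theta]^N,\ 1\le\sigma(t-s)\le b\}.$$
Lemma 5.4 applies to this set, and $m(A)=\theta^Nv(1-b^{-Q})$. Define the blocks $A_{r,k}=r^E(A+\bar k)$, $k\in\mathbb Z^N$, and let $\mathcal N_r=\{k:A_{r,k}\subset I^2\}\subset r^{-E}I$. As $r\to0$, both $\#\mathcal N_r$ and the number of blocks meeting $I^2$ are asymptotic to $r^{-Q}$. For $\theta=1$ the blocks cover $\{r\le\sigma(p)\le br\}$. Hence, for all $r>0$ and $u\ge1$,
$$\mathrm P\big(Z(p)>u\text{ for some }p\in I^2\text{ with }r\le\sigma(p)\le4r\big)\le Cr^{-Q}u^{2Q}\Psi(u).\tag{5.7}$$

**Lemma 5.5.** *Fix $\theta<1<b$, and let $\delta$ be small. Let $\mathcal R\subset(0,\delta]$ be a set of scales, any two of which differ by a factor of at least $2b$. For $r\in\mathcal R$, let $u_r>0$ satisfy $2Q\log(1/r)\le u_r^2\le3Q\log(1/r)$. Let $B_{r,k}$ be the event that $Z>u_r$ somewhere on $r^E(\Gamma_{u_r}(A)+\bar k)$. Then, with $r\in\mathcal R$ and $k\in\mathcal N_r$,*
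$$\Big|\mathrm P\Big(\bigcap_{r,k}B_{r,k}^c\Big)-\prod_{r,k}\mathrm P(B_{r,k}^c)\Big|\le C\delta^c.$$

*Proof.* It suffices to treat finite $\mathcal R$. We bound the sum in (G3). Let $p,p'$ lie in distinct blocks, of scales $r\le r'$. Each of these blocks carries at most $C\log^{4Q}(1/r)$ net points, and $e^{-(u_r^2+u_{r'}^2)/2}\le(rr')^Q$.

We have $d(p,p')\ge c\sigma(p)$. This follows from $\theta<1$ if $r=r'$, and from $\sigma(p')\ge2\sigma(p)$ otherwise. By Lemma 3.3(i) and (ii), invariance and compactness, $\rho(p,p')\le1-\eta$ for a constant $\eta\in(0,1)$.

Put $\varepsilon=\gamma/(4Q)$, with $\gamma$ from Lemma 3.4, and fix $r$. By Lemma 3.3(i), for a given $p$ the points $p'$ with $|\rho(p,p')|>\varepsilon$ lie in boundedly many blocks, all with $r'\le Cr$. These pairs contribute at most
$$Cr^{-Q}\log^{8Q}(1/r)\,r^{2Q/(2-\eta)}\le Cr^c.$$

For the other pairs, fix $r'$, $p'$ and a point of $\Gamma_{u_r}(A)$, and sum over $k\in\mathcal N_r$ by Lemma 3.4. For each $r'$ the total is at most
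$$C(r')^{-Q}\log^{8Q}(1/r)\,r^{\gamma-Q}(rr')^{Q(1-\varepsilon)}\le C\log^{8Q}(1/r)\,r^{\gamma/2}.$$
There are $O(\log(1/r))$ scales $r'\ge r$. So scale $r$ contributes at most $Cr^c$ in all, and summing over $r\in\mathcal R$ proves the lemma. ∎

*Proof of Theorem 5.1.* Put $r_n=4^{-n}$ and $g(u)=u^{2Q-1}e^{-u^2/2}$, which decreases for large $u$. If $\phi$ is bounded near $0$, then (5.2) diverges. Otherwise $\phi(0+)=\infty$, and (5.2) converges if and only if $\sum r_n^{-Q}g(\phi(r_n))<\infty$.

Suppose (5.2) converges. If $r_{n+1}\le\sigma(p)\le r_n$, then $\phi(\sigma(p))\ge\phi(r_n)$. So (5.7) and the Borel–Cantelli lemma show that the event has probability $1$.

Suppose (5.2) diverges. Put $u_n=\max\{\phi(r_n),\sqrt{2Q\log(1/r_n)}\}$. Then $\sum r_n^{-Q}g(u_n)=\infty$, because either $u_n=\phi(r_n)$ for all large $n$, or the terms are unbounded. The indices with $u_n^2>3Q\log(1/r_n)$ contribute a finite sum, and we discard them.

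Apply Lemma 5.5 with $A=A(1/2,2)$ to the remaining scales $r_n$, $n\ge n_0$. By Lemma 5.4, $\sum_{n,k}\mathrm P(B_{r_n,k})=\infty$, so the product there vanishes. Hence
$$\mathrm P(\text{no }B_{r_n,k}\text{ with }n\ge n_0\text{ occurs})\le C4^{-cn_0}.$$
The left side is nondecreasing in $n_0$, so it is zero. On $B_{r_n,k}$ there is $p\in I^2$ with $r_n\le\sigma(p)\le2r_n$ and $Z(p)>u_n\ge\phi(\sigma(p))$. So the event in the theorem has probability $0$.

For $\phi(r)^2=2Q\log(1/r)+\beta\log\log(1/r)$, the integral converges exactly when $\beta>2Q+1$. This gives (5.3). ∎

*Proof of Theorem 5.2.* Let $u^2=\ell_r+(2Q-1)\log\ell_r+2x$. Then $r^{-Q}u^{2Q}\Psi(u)\to e^{-x}/\sqrt{2\pi}$. Fix $\theta<1<b$. Lemmas 5.4 and 5.5, with $\mathcal R=\{r\}$, give
$$\mathrm P\Big(\bigcap_{k\in\mathcal N_r}B_{r,k}^c\Big)\to\exp\Big(-\theta^N(1-b^{-Q})\frac{v\mathcal H^2}{\sqrt{2\pi}}e^{-x}\Big).$$
The event on the left contains $\{Z_r^*\le u\}$. On the difference of the two events, one of the following occurs.

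1. $Z$ exceeds $u$ on a block $A_{r,k}$, $k\in\mathcal N_r$, but not on its net. By Lemma 5.4 this has probability $o(1)$.
2. $Z$ exceeds $u$ on one of the $o(r^{-Q})$ blocks that meet $I^2$ without lying in it. This has probability $o(1)$.
3. $Z(p)>u$ for some $p\in I^2$ with $r\le\sigma(p)\le br$ that lies in no block. By Lemma 5.4 for the closure of $A(1,b)\setminus A(\theta,b)$, this has probability at most $C(1-\theta^N)+o(1)$.
4. $Z(p)>u$ for some $p\in I^2$ with $\sigma(p)\ge br$. Summing (5.7) over the scales $4^jbr$ bounds this probability by $Cb^{-Q}$.

The constants $C$ do not depend on $\theta$ or $b$. Let $r\to0$, and then $\theta\to1$ and $b\to\infty$. ∎

## 6. Laws of the iterated logarithm

At a fixed point, condition (H) is not needed.

**Theorem 6.1.** *Let $t_0\in\mathbb R^N$, and let $\phi$ be positive and nonincreasing on an interval $(0,r_0)$. Let $O\subset\mathbb R^N\setminus\{0\}$ be nonempty, open and invariant under all $r^E$. The event that*
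$$|X(t_0+h)-X(t_0)|\le\sigma(h)\phi(\sigma(h))\quad\text{for all sufficiently small }h\in O$$
*has probability $1$ or $0$ according as $\int_{0+}\phi(r)^{Q-1}e^{-\phi(r)^2/2}\,r^{-1}dr$ converges or diverges. In particular, for every gauge $\tau$,*
$$\lim_{r\to0}\sup_{0<\tau(h)\le r}\frac{|X(t_0+h)-X(t_0)|}{\tau(h)\sqrt{\log\log(1+\tau(h)^{-1})}}=\sqrt2\max_{\tau(h)=1}\sigma(h)\quad\text{a.s.}\tag{6.1}$$

*Proof.* We may take $t_0=0$. Put $Z_0(h)=X(h)/\sigma(h)$ and $g(u)=u^{Q-1}e^{-u^2/2}$. Relations (3.2) and (3.3) do not use (H), and here $\|\Delta\|_2=\sigma(h-h')$. They show that $\|Z_0(h)-Z_0(h')\|_2\le\sigma(h-h')$ on $\{1\le\sigma\le2\}$. They also show that $\|Z_0(h)-Z_0(h')\|_2\ge c\sigma(h-h')$ on a small closed Euclidean ball $D\subset O\cap\{1\le\sigma\le2\}$.

Cover $\{1\le\sigma\le2\}$ by $Cu^Q$ $\sigma$-balls of radius $1/u$. By Lemma 5.3(i), $\mathrm P(\sup_{1\le\sigma\le2}|Z_0|>u)\le Cg(u)$. The convergent case now follows from the Borel–Cantelli lemma along dyadic scales.

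For the divergent case, let $\Lambda_u=D\cap u^{-E}(T\mathbb Z^N)$, which has about $|D|T^{-N}u^Q$ points. Take two of them, differing by $u^{-E}Tk$. Considering the sum of the two values of $Z_0$ and using (5.6), we see that both exceed $u$ with probability at most $\Psi(u)e^{-c\sigma(Tk)^2}$. For a large fixed $T$, Bonferroni's inequality gives
$$\mathrm P\Big(\max_{\Lambda_u}Z_0>u\Big)\ge cg(u)\qquad\text{for large }u.\tag{6.2}$$

Let $r_n=\beta^n$. By Lemma 3.1 we can take $\beta>0$ so small that the correlations of $Z_0$ between $r_n^ED$ and $r_{n'}^ED$ are at most $2^{-|n-n'|}$ in absolute value. Put $u_n=\max\{\phi(r_n),\sqrt{2\log n}\}$, which is nondecreasing. Then $\sum g(u_n)=\infty$. Indeed, either $u_n=\phi(r_n)$ for all large $n$, or $\sum_{n/2\le j\le n}g(u_j)\ge(n/2)g(u_n)$ is unbounded. Discard the indices with $u_n^2>3\log n$, which contribute a finite sum.

Let $B_n$ be the event that $Z_0>u_n$ somewhere on $r_n^E\Lambda_{u_n}$. By (6.2), $\prod_{n\ge n_0}\mathrm P(B_n^c)=0$. So (G3) gives
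$$\mathrm P\Big(\bigcap_{n\ge n_0}B_n^c\Big)\le C\sum_{n'>n\ge n_0}(\log n')^Q\,2^{n-n'}(nn')^{-2/3},$$
which tends to $0$ as $n_0\to\infty$. Hence infinitely many $B_n$ occur almost surely. Since $u_n\ge\phi(\sigma(h))$ on $r_n^ED\subset O$, the event in the theorem has probability $0$.

For (6.1), take $\phi(r)^2=(2\pm\varepsilon)\log\log(1/r)$. Use $O=\mathbb R^N\setminus\{0\}$ for the upper bound and $O=\{\sigma/\tau>\max(\sigma/\tau)-\varepsilon\}$ for the lower bound. ∎

## 7. Examples

**Example 7.1.** Fractional Brownian motion of index $H\in(0,1)$ on $\mathbb R^N$ has $\sigma(h)=\|h\|^H$ and $Q=N/H$, and it satisfies (H). For $H=1/2$, Theorem 5.1 recovers the tests of [6, 18]. For $N=1$ and $H=1/2$ we have $v=2$ and $\mathcal H=1/2$, and Theorem 5.2 is the two-sided form of the Brownian limit theorem in [8].

Now take the field of [14, Example 6.2], whose exponent is a $2\times2$ Jordan block with eigenvalue $\lambda>1$. Here $Q=2\lambda$. By Theorem 5.1,
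$$\phi(r)=\big(4\lambda\log(1/r)+(4\lambda+1)\log\log(1/r)+\beta\log\log\log(1/r)\big)^{1/2}$$
is a uniform upper function if and only if $\beta>2$. Thus the direction-dependent logarithmic factors found in [14] are entirely absorbed by $\sigma$, and the test depends on $E$ only through its trace.

**Example 7.2.** Let $X(t)=W_1(t_1)+\beta W_2(t_2)$, where $W_1,W_2$ are independent two-sided Brownian motions and $\beta>0$. Then $E$ is twice the identity, $Q=4$, and $\mathcal L_F$ consists of the two axes, so (H) fails. The field is not strongly locally nondeterministic, since its rectangular increments vanish. We have
$$\kappa(h)=\sqrt2\,\big(|h_1|^{1/2}+\beta|h_2|^{1/2}\big),\qquad\sigma(h)^2=|h_1|+\beta^2|h_2|.$$
The directions given by Lemma 4.1 are those with $|h_1|=\beta^2|h_2|$. For $\tau(h)=\|h\|^{1/2}$, the constant in (4.5) is $2(1+\beta^{4/3})^{3/4}$. Unless $\beta=1$, this is strictly smaller than $\sqrt{2Q}\max_{\tau=1}\sigma=\sqrt8\,(1+\beta^4)^{1/4}$. So the variational formula cannot be replaced by the one valid under (H).

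Theorem 5.1 also fails for this field. Take $\beta=1$ and $h=t-s$. If $|h_1|/|h_2|\notin[1/4,4]$, then $\kappa(h)^2\le3.6\,\sigma(h)^2$, so by (4.4) these pairs do not affect the limit in (5.3). For the other pairs with $2^{-n}\le\sigma(h)\le2^{1-n}$, the Cauchy–Schwarz inequality gives $Z(p)^2\le V_{1,n}+V_{2,n}$, where
$$V_{i,n}=\sup\Big\{\frac{(W_i(t)-W_i(s))^2}{|t-s|}:s,t\in[0,1],\ \tfrac15\,4^{-n}\le|t-s|\le4^{1-n}\Big\}.$$
Put $b_n=4\log2^n+3\log n$. By (5.7) for Brownian motion, $\mathrm P(V_{i,n}>b_n+y)\le C(1+y)^{3/2}e^{-y/2}$ for $y\ge0$. Hence $\sup_n\mathrm Ee^{\lambda(V_{i,n}-b_n)}<\infty$ for $0<\lambda<1/2$. By independence, Markov's inequality and the Borel–Cantelli lemma, for each $\varepsilon>0$ we have almost surely
$$V_{1,n}+V_{2,n}\le2b_n+(2+\varepsilon)\log n\qquad\text{for all large }n.$$
The limit in (5.3) is therefore at most $8$, whereas $2Q+1=9$. So the constant $\sqrt{2Q}$ holds for every field in our class, but the second-order term does not.
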